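\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\mfix}{\mathcal{M}_{TR}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Quasi-Polynomial Mixing for 3-Orientations of\\ Bounded-Degree Planar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-orientation of a planar triangulation directs the internal edges so that three edges leave each internal vertex. The simplest Markov chain on 3-orientations reverses one directed triangle per step. Miracle, Randall, Streib and Tetali proved that it mixes rapidly when the internal degrees are at most six and that it can need exponential time when the degrees grow. They asked whether exponential time can also be needed at bounded degree. We show that it cannot. On every triangulation with $n$ internal vertices and maximum degree $\Delta$, the chain mixes in time $\exp(O(\Delta\log^2 n))$. This is quasi-polynomial for every fixed $\Delta$, and for large $\Delta$ the exponent is optimal up to the factor $\log^2 n$. The proof combines the FKG inequality with the geometry of monochromatic paths in Schnyder woods.
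\end{abstract}

\section{Introduction}
Reversing a directed triangle changes no out-degree, and such reversals connect all 3-orientations of a planar triangulation. Choosing them at random gives the ``triangle-reversing'' Markov chain $\mfix$. Its mixing time is known to be polynomial up to degree six, and exponential on some triangulations of very large degree. Here we bound the mixing time on all triangulations, and find that large degrees are the only possible cause of exponentially slow mixing.

\subsection{3-orientations}
An $\alpha$-orientation of a graph gives each vertex $v$ a prescribed out-degree $\alpha(v)$. A \emph{3-orientation} is the case in which we orient the internal edges of a planar triangulation, with $\alpha=3$ at the internal vertices and $\alpha=0$ at the three external ones. These orientations correspond bijectively to Schnyder woods \cite{fm,sch}. They can be sampled in polynomial time by a reduction to bipartite perfect matchings \cite{fz,jsv}, but the reduction says nothing about the local chain.

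Brehm \cite{br} proved that $\mfix$ is irreducible. Miracle, Randall, Streib and Tetali \cite{mrst} proved that it is rapidly mixing if all internal degrees are at most six, and Creed \cite{cr} did so for Eulerian orientations of solid regions of the triangular lattice. Both proofs couple a chain with the tower moves of Luby, Randall and Sinclair \cite{lrs}, and both depend on the degree bound.

Miracle et al.\ also constructed triangulations with a vertex of degree $\Omega(n)$ and mixing time $2^{\Omega(n)}$, and asked whether an exponentially slow family of bounded degree exists. Felsner and Heldt \cite{fh} simplified the construction and found slowly mixing examples of maximum degree $O(\sqrt n)$. For other choices of $\alpha$, bounded degree does not prevent slow mixing: there are examples on triangulations of maximum degree six \cite{fh} and on lattice regions with holes \cite{cr}. For 3-orientations we know of no earlier subexponential upper bound that covers even maximum degree seven.

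\subsection{Results}
Let $\Psi(T)$ be the set of 3-orientations of $T$. Write $\Delta_I(T)$ and $\Delta_E(T)$ for the largest degree of an internal and of an external vertex. Our main result is the following.

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that, for every planar triangulation $T$ with $n\ge2$ internal vertices and every $0<\epsilon\le1/2$, the chain $\mfix$ on $\Psi(T)$ has mixing time
$$\tau(\epsilon)\le n^{C(\Delta_I(T)\log n+\Delta_E(T))}\ln\epsilon^{-1}.$$
\end{Theorem}

\noindent Every family of bounded degree therefore mixes in time $n^{O(\log n)}$, and there is no exponentially slow family of the kind sought in \cite{mrst}. In fact, mixing time $2^{\Omega(n)}$ requires a vertex of degree $\Omega(n/\log^2n)$. Combined with the examples of Felsner and Heldt, Theorem~\ref{main} determines the worst-case exponent up to a polylogarithmic factor.

\begin{Theorem}\label{tight}
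Let $\tau^*(n,\Delta)$ be the largest value of $\tau(1/4)$ over triangulations with $n$ internal vertices and maximum degree at most $\Delta$. There are positive constants $c,C,\Delta_0$ such that, for $\Delta_0\le\Delta\le n$,
$$c\,\Delta\le\log\tau^*(n,\Delta)\le C\Delta\log^2n.$$
\end{Theorem}

\noindent We do not prove a polynomial bound. When $\Delta_I\le6$ the result of \cite{mrst} remains stronger, and it needs no assumption on the external degrees.

\subsection{Techniques}
The neighbors of the external vertices form a cycle $B$ (after a standard reduction to the 4-connected case). When $B$ is directed counterclockwise, reversing it lowers a height function by one on all the faces inside. We use the FKG inequality to show that this is the \emph{only} long move that has to be simulated by triangle reversals.

The simulation reverses each face inside $B$ once. We order the faces so that the edges currently reversed always form $O(\Delta_I\log n+\Delta_E)$ monochromatic paths of the initial Schnyder wood. Such a path can still be followed after it is reversed, so little information is needed to recover the initial state. The order comes from nested directed cycles with few color changes. Their existence is where we use both the degree bound and the special value $\alpha=3$.

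Several ingredients are borrowed. Height functions are from \cite{br,fe}, the use of an increasing eigenfunction is from Nacu \cite{na}, and bounding congestion by an encoding is due to Jerrum and Sinclair \cite{js}. Our recursion uses fundamental-cycle separators as in Lipton and Tarjan \cite{lt}. Ordering the updates to keep an interface simple is in the spirit of the cutwidth bound of Berger, Kenyon, Mossel and Peres \cite{bkmp}, although our interfaces may be long.

\section{Preliminaries}
Triangulations are simple and embedded in the plane, with external vertices $s_1,s_2,s_3$. Paths and cycles do not repeat vertices, while walks may. Logarithms written $\log$ are to base 2, and all implied constants are absolute.

Every 3-orientation carries a unique Schnyder wood, a coloring of its edges by $1,2,3$ with the following properties \cite{fm,sch} (see also \cite[Chapter 2]{book}).
\begin{itemize}
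\item[(S1)] An internal vertex has one outgoing edge of each color. These edges cut its neighborhood into three sectors, and the incoming edges of each color lie in the sector bounded by the outgoing edges of the other two colors.
\item[(S2)] Following color $a$ from an internal vertex $v$ traces a path $\rho_a(v)$ that ends at $s_a$. We call it a \emph{ray}.
\item[(S3)] The three rays from $v$ share only $v$. For $a\ne b$, let $D_{ab}(v)$ be the closed disc bounded by $\rho_a(v)$, $\rho_b(v)$ and the edge $s_as_b$. If an internal vertex $w$ lies in $D_{ab}(v)$, then so do $\rho_a(w)$ and $\rho_b(w)$.
\end{itemize}

An \emph{inward edge} of a cycle is an edge that has its tail on the cycle and runs through its interior. The next count is standard \cite{br,fe}.

\begin{Lemma}\label{count}
In any 3-orientation, a cycle of length $k$ (directed or not) has exactly $k-3$ inward edges. In particular, at least three of its vertices have no inward edge.
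\end{Lemma}
\begin{proof}
If the cycle encloses $m$ vertices, it encloses $3m+k-3$ edges by Euler's formula. Exactly $3m$ of these leave an enclosed vertex.
\end{proof}

A \emph{segment} is a monochromatic directed path. Let $\dist(u,v)$ be the least number of segments whose concatenation is a directed walk from $u$ to $v$. This quantity is not symmetric. Erasing loops turns a walk into a path without increasing its number of segments.

A vertex of an edge set $F$ is \emph{straight} if it meets exactly two edges of $F$, one incoming and one outgoing, and they have the same color. Every other vertex of $F$ is a \emph{bend}. By (S1), the condition on colors says exactly that the other two outgoing edges lie on opposite sides of $F$.

\begin{Lemma}\label{encode}
(a) If two segments intersect, their intersection is a path, possibly a single vertex.

(b) Given $\sigma'\in\Psi(T)$, there are at most $(8n)^k$ orientations $\sigma\in\Psi(T)$ for which the set of edges where $\sigma$ and $\sigma'$ differ has at most $k$ bends in $\sigma$.
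\end{Lemma}
\begin{proof}
If (a) failed, a subpath of each segment would together form a cycle. All but two of its vertices would have an outgoing edge on each side, contradicting Lemma~\ref{count}.

For (b), let $F$ be the set of differing edges. It has equal in-degree and out-degree at each vertex, and it avoids the external vertices. A vertex of $F$ that is straight in $\sigma$ is straight in $\sigma'$, because its other two outgoing edges are unchanged. Record each bend and the nonempty set of edges of $F$ leaving it in $\sigma'$. Following the color of each recorded edge in $\sigma'$ up to the next recorded vertex recovers $F$. Nothing is missed, since there are no monochromatic cycles. There are at most $(7n+1)^k$ records.
\end{proof}

We also need two probabilistic facts. The mixing time $\tau(\epsilon)$ of a chain is the first time at which, from every start, it is within total variation distance $\epsilon$ of stationarity. A lazy, symmetric, irreducible chain on $\Psi$ with spectral gap $\gamma$ satisfies \cite[Section 12.2]{lp}
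\begin{equation}\label{gap}
(\gamma^{-1}-1)\ln\frac1{2\epsilon}\le\tau(\epsilon)\le\Bigl\lceil\gamma^{-1}\ln\frac{|\Psi|}{\epsilon}\Bigr\rceil .
\end{equation}

\begin{Theorem}[Fortuin, Kasteleyn and Ginibre \cite{fkg}]
Under the uniform distribution on a finite distributive lattice, any two increasing functions have nonnegative covariance.
\end{Theorem}

\section{Sampling 3-orientations of a triangulation of arbitrary degree}
Fix a triangulation $T$ with $n$ internal vertices, and write $\Psi=\Psi(T)$. The chain studied in \cite{mrst} is the following.

\medskip
\noindent\underline{\textbf{The Markov chain $\mfix$}}

\smallskip
\noindent{\tt At each step:}

- {\tt Pick a uniformly random 3-cycle of $T$.}

- {\tt If it is directed, reverse it with probability $1/2$.}

- {\tt In all other cases keep the current orientation.}
\medskip

\noindent The chain is lazy and symmetric, and it is irreducible \cite{br}. Its stationary distribution $\pi$ is uniform.

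Section~\ref{background} recalls the structure of $\Psi$, and Section~\ref{paths} constructs paths and cycles with few segments. In Section~\ref{sweeping} we simulate the reversal of $B$, and in Section~\ref{boundary} we estimate how often that reversal is available. Section~\ref{mixing} proves the two theorems.

\subsection{Background on the lattice of 3-orientations}\label{background}
The \emph{flip graph} joins two orientations that differ on one triangle. Let $L$ be its Laplacian and $\lambda(T)$ the smallest positive eigenvalue of $L$. If $T$ has $t(T)$ triangles, then $\mfix$ has transition matrix $I-L/(2t(T))$ and gap $\lambda(T)/(2t(T))$. Since $t(T)=O(n)$ and $|\Psi|\le8^n$, Theorem~\ref{main} will follow from \eqref{gap} once we show
\begin{equation}\label{goal}
\lambda(T)\ge n^{-O(\Delta_I\log n+\Delta_E)}.
\end{equation}

A separating triangle has no inward edges, by Lemma~\ref{count}. Hence the flip graph is the Cartesian product of the flip graphs of the triangulations inside and outside that triangle \cite{br}. The value of $\lambda$ for a product is the minimum over the factors with more than one state. Internal vertices of either piece are internal in $T$, and external vertices of either piece have degree at most $\max(\Delta_I,\Delta_E)$. It therefore suffices to prove \eqref{goal} for the pieces left after splitting along all separating triangles.

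\emph{From now on, $T$ has no separating triangle, $n\ge2$, and $\Delta=\Delta_I(T)$.}

The internal neighbors of each $s_a$ form a path. An internal vertex adjacent to two external vertices forms a face with them, and none is adjacent to all three. So the three paths join up to a cycle $B$, with $|B|\le3\Delta_E$. Let $N\le2n$ be the number of faces inside $B$. Only these faces can be directed triangles.

Fix a reference orientation $\sigma_0$. The edges on which $\sigma$ differs from $\sigma_0$ form a circulation. So there is a unique integer function $h=h_\sigma$ on the faces, zero outside $B$, such that for every internal edge $e$
$$h(\text{right of }e)-h(\text{left of }e)=\mathbf 1[\sigma\text{ reverses }e],$$
where left and right refer to $\sigma_0$. Conversely, an integer function that vanishes outside $B$ and has all these differences in $\{0,1\}$ defines a 3-orientation. Such functions are closed under pointwise maximum and minimum, so $\Psi$ is a distributive lattice \cite{br,fe}. Reversing a counterclockwise cycle lowers every enclosed face by one. Each height $h(x)$ ranges over an interval of length at most $N$, so the \emph{volume} $V=\sum_xh(x)$ ranges over an interval of length at most $N^2$.

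An edge of $B$ is counterclockwise exactly when the face on its inner side has the larger of its two possible heights. Let $\Psi^+$ and $\Psi^-$ be the sets of orientations in which all of $B$ is counterclockwise and clockwise, respectively. Both are sublattices, $\Psi^+$ is an increasing set, and $\Psi^-$ is a decreasing set. Reversing $B$ is a bijection $\sigma\mapsto\sigma^-$ from $\Psi^+$ to $\Psi^-$ that lowers all $N$ heights by one.

\subsection{Paths and cycles with few segments}\label{paths}
Fix $\sigma\in\Psi$ and a nonempty set $U$ of internal vertices. The \emph{depth} of a vertex $v$ is $d(v)=\min_{u\in U}\dist(u,v)$. If a walk from $U$ to $v$ with $d(v)$ segments passes through $z$, then its part after $z$ has at most $d(v)-d(z)+1$ segments.

For $j\ge1$, let $H_j$ be the union of the external triangle and all rays from internal vertices of depth less than $j$. Its vertices are those of depth at most $j$. By (S3), $H_j$ is a union of subdivisions of $K_4$ that share the external triangle, so it is 2-connected. We call a bounded face of $H_j$ a \emph{pocket of level $j$}. A pocket $P$ is an open disc, bounded by a cycle $\partial P$ other than the external triangle. If $P$ contains a vertex, then $\partial P$ has length at least four. A vertex of $\partial P$ with no inward edge is a \emph{corner}.

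\begin{Lemma}\label{pocket}
A pocket $P$ of level $j$ has exactly three corners, and they include every vertex of $\partial P$ of depth less than $j$. Every internal vertex of $\partial P$ has an outgoing edge that runs outside the closure $\overline P$.
\end{Lemma}
\begin{proof}
External vertices on $\partial P$ are corners. Let $w\in\partial P$ be internal. If $d(w)<j$, its three outgoing edges belong to $H_j$. None runs in $P$ and at most two lie on $\partial P$, so one runs outside $\overline P$. If $d(w)=j$, then $w$ is an interior vertex of a ray in $H_j$, and it has one outgoing edge on each side of that ray. Near $w$, the pocket lies on one side. So $w$ has at most one inward edge, and the edge on the other side runs outside $\overline P$. As no vertex has two inward edges, Lemma~\ref{count} gives exactly three corners.
\end{proof}

The \emph{angle} of $P$ at $u\in\partial P$ is the set of faces of $T$ in $P$ that are incident to $u$. The degree bound enters through the next lemma.

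\begin{Lemma}\label{shrink}
Let $y$ be a vertex, and for $1\le j<d(y)$ let $P_j$ be the pocket of level $j$ containing $y$.
\begin{enumerate}
\item[(a)] If $u$ lies on both $\partial P_j$ and $\partial P_{j+2}$, then the angle of $P_{j+2}$ at $u$ is strictly smaller than that of $P_j$.
\item[(b)] No internal vertex lies on both $\partial P_j$ and $\partial P_{j+2\Delta}$.
\end{enumerate}
Consequently, $\dist(u,y)\le2\Delta+1$ for any two adjacent internal vertices $u,y$.
\end{Lemma}
\begin{proof}
The pockets are nested, so a vertex on two of the boundaries lies on all those in between, and its angles are nested too.

For (a), we may assume that $P_j$ and $P_{j+1}$ have the same angle at $u$. Then $u$ and its two neighbors on $\partial P_{j+1}$ have depth at most $j$, so they are the three corners of $P_{j+1}$. Take another vertex $w$ of $\partial P_{j+1}$. Follow the ray that begins with its inward edge until it first returns to $\partial P_{j+1}$, at a vertex $z$. This segment belongs to $H_{j+2}$. Suppose $z\ne u$. The arc of $\partial P_{j+1}$ from $w$ to $z$ that avoids $u$ has no corner in its interior. With the segment it forms a cycle in which all vertices except possibly $w$ and $z$ have an inward edge, contradicting Lemma~\ref{count}. So $z=u$, and the last edge of the segment splits the angle.

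An angle at an internal vertex has between $1$ and $\Delta$ faces, so it cannot shrink $\Delta$ times. This gives (b). For the last assertion take $U=\{u\}$. If $d(y)>2\Delta+1$, then the edge $uy$ shows that $u$ lies on both $\partial P_1$ and $\partial P_{2\Delta+1}$, contradicting (b).
\end{proof}

In particular, all depths are finite. The next lemma bounds distances from vertices outside $U$.

\begin{Lemma}\label{shortcut}
If $i\ge1$ and the vertices $u,v$ lie in the same pocket of level $i+1$, then $\dist(v,u)\le d(u)-i+3$.
\end{Lemma}
\begin{proof}
Call this pocket $P'$, and let $P\supseteq P'$ be the pocket of level $i$. We construct a closed curve in $\overline P$ that surrounds $P'$ and whose vertices can all be reached from $v$ with two segments.

Let $y_a$ be the first vertex of $\rho_a(v)$ on $\partial P$. To cover the case $y_a=s_a$, let $\rho_b(s_a)$ denote the external edge $s_as_b$ for $b\ne a$. The paths $\rho_b(y_a)$ and $\rho_a(y_b)$ belong to $H_{i+1}$, and they lie in $D_{ab}(v)$ by (S3). They intersect, since $y_a,s_a,s_b,y_b$ occur in this order on the boundary of that disc. Let $\Gamma_{ab}$ follow $\rho_b(y_a)$ until it first meets $\rho_a(y_b)$, and then follow $\rho_a(y_b)$ backwards to $y_b$. An interior vertex of this path is internal, and it is either straight or entered by two edges of different colors. In both cases (S1) gives it an outgoing edge on each side of the path.

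We claim that $\Gamma_{ab}\subseteq\overline P$. Otherwise some subpath has its ends on $\partial P$ and the rest outside $\overline P$. Together with an arc of $\partial P$, it bounds a disc disjoint from $P$. The interior vertices of the subpath have outgoing edges into this disc. The interior vertices of the arc are surrounded by the disc and $P$, so they are internal, and they have such edges by Lemma~\ref{pocket}. This contradicts Lemma~\ref{count}.

Let $\Gamma$ be the closed curve $\Gamma_{12}\Gamma_{23}\Gamma_{31}$. It lies in $H_{i+1}$, so it avoids $P'$. Within the simply connected set $D_{ab}(v)\setminus\{v\}$, we can deform $\Gamma_{ab}$ to the boundary path through $y_a,s_a,s_b,y_b$. Hence $\Gamma$, like the external triangle, winds once around $v$. Since $P'$ is connected, it also winds once around $u$. It has winding number zero around every point of $\partial P\setminus\Gamma$, because $\Gamma\subseteq\overline P$.

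Take a walk from $U$ to $u$ with $d(u)$ segments, and let $z$ be its last vertex on $\partial P$. Then $z$ has an inward edge, so $d(z)=i$. The part of the walk from $z$ to $u$ has at most $d(u)-i+1$ segments, and by the winding numbers it contains a vertex of $\Gamma$. That vertex is reachable from $v$ with at most two segments.
\end{proof}

We can now surround any face by a sequence of directed cycles that are close to one another.

\begin{Lemma}\label{rings}
Let $X$ be a strongly connected subgraph of $\sigma$, let $R$ be a bounded face of $X$, and let $x$ be a face of $T$ in $R$. There are $m\ge0$ directed cycles $Z_1,\dots,Z_m$ in $R$, each made of $O(\Delta)$ segments, with the following properties. Put $Z_0=X$.
\begin{enumerate}
\item[(a)] The cycles share no vertex with $X$, with $x$, or with one another. They all enclose $x$, and each encloses the next. They thus cut $R$ into open regions $R_0,\dots,R_m$, numbered from the outside.
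\item[(b)] For $0\le t<m$, a directed path of $O(\Delta)$ segments leads through $R_t$ from $Z_t$ to $Z_{t+1}$.
\item[(c)] For each vertex of $x$, a directed path of $O(\Delta)$ segments, possibly trivial, leads through $R_m$ from $Z_m$ to that vertex.
\end{enumerate}
\end{Lemma}
\begin{proof}
Measure depth from the vertex set of $X$. Let $d_0$ be the least depth of a vertex of $x$, and set $K=4\Delta+9$. For $1\le j<d_0$, the face $x$ and its vertices lie in a pocket $P_j$ of level $j$. Since $X\subseteq H_1$, we have $P_j\subseteq R$, and so all vertices of $\partial P_j$ are internal.

Suppose $K<j<d_0-K$. By Lemma~\ref{shrink}(b), $\partial P_j$ lies in the open pocket $P_{j-2\Delta}$. By Lemma~\ref{shortcut}, every vertex of $\partial P_j$ can reach every other with at most $2\Delta+4$ segments. Fix a vertex $v\in\partial P_j$ that is not a corner, so that $d(v)=j$. For each $w\in\partial P_j$ fix such walks $\alpha_w$ from $v$ to $w$ and $\beta_w$ from $w$ to $v$. Consider the closed directed walks
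$$\alpha_w\beta_w\quad(w\in\partial P_j),\qquad \alpha_w\,e\,\beta_{w'}\quad(e=\overrightarrow{ww'}\text{ an edge of }\partial P_j).$$
Each has at most $K$ segments.

At least one of them has nonzero winding number around $x$. To see this, let $\theta$ be the change of argument along a walk, as seen from a point inside $x$. If $\theta$ vanished on all these closed walks, we would have $\theta(e)=\theta(\alpha_{w'})-\theta(\alpha_w)$ for each edge $e=\overrightarrow{ww'}$ of $\partial P_j$. The signed sum around $\partial P_j$ would be zero, although $\partial P_j$ encloses $x$.

Take such a closed walk. It passes through $v$, so all its vertices have depth in $[j-K,j+K]$. If it repeats a vertex, split it there into two closed walks and keep one with nonzero winding number. No segment contains both visits, so the number of segments does not increase. We end with a directed cycle around $x$ that has at most $K$ segments.

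Let $Z_t$ be the cycle obtained from $j_t=t(2K+1)$, for all $t\ge1$ with $j_t+K<d_0$. Their ranges of depths are pairwise disjoint and lie strictly between $0$ and $d_0$. This gives the disjointness in (a). The closed walks used above avoid $X$ and meet $R$, so the cycles lie in $R$, and $X$ is outside all of them. A walk from $X$ to an inner cycle meets each outer one, so the cycles are nested in order of depth.

By the choice of $m$ we have $d_0\le j_{m+1}+K$, and by Lemma~\ref{shrink} all vertices of $x$ have depth at most $d_0+2\Delta+1$. For (b), follow an optimal walk from $X$ towards a vertex of $Z_{t+1}$ until it first meets $Z_{t+1}$, and keep the part after its last vertex on $Z_t$. For (c), take an optimal walk to the given vertex and keep the part after its last vertex on $Z_m$. In each case the depth increases by $O(\Delta)$ along the part kept, so it has $O(\Delta)$ segments. Finally, erase loops.
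\end{proof}

\subsection{Reversing $B$ one face at a time}\label{sweeping}
In this section left and right refer to the fixed orientation $\sigma$. An edge is \emph{in} an open region if its interior is.

\begin{Lemma}\label{order}
There is an absolute constant $c_0$ with the following property. Let $X$ be a strongly connected subgraph of $\sigma$, and let $R$ be a bounded face of $X$ containing $r$ faces of $T$. These faces can be ordered so that:
\begin{enumerate}
\item[(a)] for every edge in $R$, the face on its left precedes the face on its right;
\item[(b)] for every prefix $J$ of the order, the set $F(J)$ of edges in $R$ with exactly one side in $J$ has at most $c_0\Delta\log r$ vertices that are bends of $F(J)$ or lie on $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on $r$. For $r=1$ there is no edge in $R$. Let $r\ge2$.

\smallskip\noindent\textbf{Stage 1: a balanced separator.}
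The edges of color 1 leaving vertices in $R$ form trees, each hanging from one vertex of $X$. With a spanning tree of $X$ they make a tree $\Theta$. The duals of the other edges in $R$ form a graph $\Theta^*$ on the $r$ faces. It is connected because hanging trees do not divide $R$, and acyclic because $X\cup\Theta$ is connected. Choose a face $x$ such that every component of $\Theta^*-x$ has at most $r/2$ nodes.

Let $\Sigma$ consist of the three edges of $x$ and the rays of color 1 from its three vertices, each stopped at its first vertex on $X$. Thus $\Sigma$ is a union of at most six segments. If an edge $e$ of $x$ is dual to an edge of $\Theta^*$, the cycle that $e$ closes in $\Theta$ lies in $X\cup\Sigma$, and $\Theta^*$ crosses it only at $e$. This cycle separates the component of $\Theta^*-x$ behind $e$ from all other nodes. Hence every component of $R\setminus\Sigma$ contains at most $r/2$ faces.

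\smallskip\noindent\textbf{Stage 2: strongly connected boundaries.}
Apply Lemma~\ref{rings} to $X,R,x$, and call the paths in its parts (b) and (c) \emph{connectors}. Shorten the second and third connectors in $R_m$ so that each starts at its last vertex on $Z_m$ or on an earlier connector. Let $X_t$ be the union of $Z_t$, of $Z_{t+1}$ if $t<m$, of the connectors in $R_t$, and of the edges of $\Sigma$ in $R_t$.

Each $X_t$ is strongly connected. For $t<m$, the connector leads from $Z_t$ to $Z_{t+1}$, and part of a ray of $\Sigma$ leads back. Every edge of $\Sigma$ in $R_t$ lies on a directed path in $X_t$ with both ends on $Z_t\cup Z_{t+1}$. For $t=m$, each vertex of $x$ is reached from $Z_m$ along connectors and returns to $Z_m$ along its ray. Any later visit of a ray to $R_m$ starts and ends on $Z_m$.

Call the faces of $X_t$ contained in $R_t$ \emph{cells}. A cell avoids $\Sigma$, so it contains at most $r/2$ faces of $T$.

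\smallskip\noindent\textbf{Stage 3: the order.}
First we order the regions. Condition (a) requires $R_t$ to precede $R_{t-1}$ if $Z_t$ is counterclockwise, and to follow it if $Z_t$ is clockwise. Cut the list $R_0,\dots,R_m$ into blocks at the clockwise cycles. Take the blocks from the outside in, and the regions of each block from the inside out. While we treat $R_t$ in a block $R_p,\dots,R_q$, the finished regions are $R_0,\dots,R_{p-1}$ and $R_{t+1},\dots,R_q$. So among $Z_1,\dots,Z_m$, only those with index $p$, $t$, $t+1$ or $q+1$ can contain edges of $F(J)$.

Next we order the cells of $R_t$. A strongly connected plane digraph has no directed cut, so its dual is acyclic. We can therefore put the left cell before the right cell for every edge of $X_t$ in $R_t$. Finally, we order the faces of each cell by induction, applied to $X_t$. This gives (a).

\smallskip\noindent\textbf{Stage 4: counting bends.}
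Let the last face of a nonempty prefix $J$ lie in the cell $R'\subseteq R_t$. Let $F'$ be the set of edges of $F(J)$ in $R'$. By induction there is a set $W'$ of at most $c_0\Delta\log(r/2)$ vertices such that every other vertex of $F'$ lies in $R'$ and is straight.

All remaining edges of $F(J)$ belong to the union $S$ of $\Sigma$, the connectors in $R_t$, and the at most four cycles named in Stage 3. The cycles and connectors consist of $O(\Delta)$ segments, and two of these meet only at an end of one of them. Each of the six segments of $\Sigma$ meets any other segment in at most one path, by Lemma~\ref{encode}(a). Let $W$ consist of the ends of all these segments and of all these intersections. Then $|W|\le c_0\Delta$ for a suitable absolute constant $c_0$. Every vertex of $S$ outside $W$ is straight in $S$ and does not lie on $X$.

Let $v\notin W\cup W'$ be a vertex of $F(J)$. If $v$ meets $F'$, then $v\in R'$, so $F(J)$ agrees with $F'$ at $v$, and $v$ is straight. Otherwise all edges of $F(J)$ at $v$ belong to $S$, and $v\in R$. Every vertex in $R$ has even degree in $F(J)$. So $F(J)$ contains both edges of $S$ at $v$, and again $v$ is straight. Since $|W\cup W'|\le c_0\Delta\log r$, this proves (b).
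\end{proof}

For $A\subseteq\Psi$, let $\partial A$ be the set of edges of the flip graph between $A$ and its complement $A^c$. Let
$$A_*=\{\sigma\in\Psi^+\cap A:\ \sigma^-\notin A\}.$$

\begin{Lemma}\label{congestion}
Every $A\subseteq\Psi$ satisfies $|A_*|\le(8n)^{|B|+c_0\Delta\log N}\,|\partial A|$.
\end{Lemma}
\begin{proof}
Given $\sigma\in\Psi^+$, apply Lemma~\ref{order} with $X=B$, and reverse the faces inside $B$ in the resulting order. Consider a face when its turn comes. Its edges that had it on their left in $\sigma$ are untouched, and its other edges have been reversed once. So it is a counterclockwise triangle, and the move is valid. In the end each edge of $B$ has been reversed once and each edge inside $B$ twice. We have obtained a path from $\sigma$ to $\sigma^-$ in the flip graph.

After a prefix $J$, the current state differs from $\sigma$ on $F(J)$ and on some edges of $B$. This edge set has at most $|B|+c_0\Delta\log N$ bends. If $\sigma\in A_*$, the path uses an edge of $\partial A$. Lemma~\ref{encode}(b), applied to the end of that edge in $A$, bounds the number of $\sigma$ that use it.
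\end{proof}

\subsection{The probability that $B$ is directed}\label{boundary}
Lemma~\ref{shrink} puts each edge of $B$ on a directed cycle of $O(\Delta)$ segments. To avoid a product of two degrees in the final exponent, we show that a constant number of segments suffices on average.

\begin{Lemma}\label{average}
In every 3-orientation, $\sum\dist(b,b')\le16|B|$, where the sum is over the vertices $b$ of $B$ and $b'$ is the counterclockwise successor of $b$.
\end{Lemma}
\begin{proof}
List $B$ counterclockwise as $b_0,b_1,\dots$, and measure depth from $U=\{b_0\}$. For $j\ge0$, a \emph{$j$-run} is a maximal arc of $B$ whose vertices have depth greater than $j$.

Every $j$-run contains a vertex of depth at most $j+3$. Suppose not, and take a vertex $y$ of the run and an external neighbor $s$ of $y$. Turn around $s$ from the edge $sy$, in either direction. We pass edges to vertices of the run, which are not in $H_{j+3}$. We then reach an external edge or an edge from a vertex of depth at most $j$, and this edge is in $H_{j+1}$. So the pockets of levels $j+1$ and $j+3$ containing $y$ have the same angle at $s$, contradicting Lemma~\ref{shrink}(a). It follows that an arc is a $j$-run for at most three values of $j$.

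If $d(b_1)\le2$, the first term of the sum is at most 2. Otherwise let $b_1,\dots,b_p$ be the 2-run containing $b_1$. A run is determined by any one of its vertices of least depth, so at most $p$ distinct subarcs of $b_1,\dots,b_p$ are runs. Write $z_+=\max(z,0)$. Counting the pairs $(j,t)$ for which a $j$-run begins at $b_t$ gives
$$\sum_{t=1}^p\bigl(d(b_t)-d(b_{t-1})\bigr)_+\le2+3p,$$
where the 2 accounts for $j=0,1$. For $2\le t\le p$, let $\mu\ge3$ be the smaller of the depths of $b_{t-1}$ and $b_t$. These vertices are adjacent, so they lie in one pocket of level $\mu-1$. Lemma~\ref{shortcut} gives
$$\dist(b_{t-1},b_t)\le\bigl(d(b_t)-d(b_{t-1})\bigr)_++5.$$
Also $\dist(b_0,b_1)=d(b_1)$. So the first $p$ terms of the sum add up to at most $8p$.

Thus every vertex of $B$ starts a nonempty arc of fewer than $|B|$ edges whose terms average at most 8. Chaining such arcs covers $B$ with at most $2|B|$ edges in all.
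\end{proof}

\begin{Lemma}\label{plus}
$\pi(\Psi^+)\ge(8n)^{-49|B|}$.
\end{Lemma}
\begin{proof}
For an edge $e=bb'$ of $B$ as above, let $k_e\ge1$ be the mean of $\dist(b,b')$ under $\pi$. At least half of all orientations have $\dist(b,b')\le2k_e$. In each of them, either $e$ is counterclockwise, or it becomes so on reversing a directed cycle with at most $2k_e+1\le3k_e$ bends. By Lemma~\ref{encode}(b),
$$\pi(e\text{ is counterclockwise})\ge\tfrac12(8n)^{-3k_e}.$$
These events are increasing, so by the FKG inequality $\pi(\Psi^+)$ is at least the product of their probabilities. Lemma~\ref{average} gives $\sum_ek_e\le16|B|$.
\end{proof}

\subsection{$\mfix$ mixes in quasi-polynomial time for bounded degree}\label{mixing}
We now show that reversing $B$ moves many states out of any increasing set, unless the set or its complement is small.

\begin{Lemma}\label{shift}
Every increasing set $A\subseteq\Psi$ satisfies
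$$\min(|A|,|A^c|)\le\frac{3N^3}{\pi(\Psi^+)}\,|A_*|.$$
\end{Lemma}
\begin{proof}
Let $\nu$ be the uniform distribution on $\Psi^+$, and put $\delta=\nu(A_*)$. All covariances are with respect to $\nu$. Since $A$ is increasing, a state $\sigma\in\Psi^+$ has $\sigma^-\in A$ exactly when $\sigma\in A\setminus A_*$.

Fix a face $x$ inside $B$, and let $E_j=\{\sigma\in\Psi:h_\sigma(x)\ge j\}$. This is a sublattice. Reversing $B$ maps $\Psi^+\cap E_{j+1}$ onto $\Psi^-\cap E_j$. Whenever $\nu(E_{j+1})>0$, two applications of the FKG inequality on $E_j$ give
$$\nu(A\setminus A_*\mid E_{j+1})=\pi(A\mid\Psi^-\cap E_j)\le\pi(A\mid E_j)\le\pi(A\mid\Psi^+\cap E_j)=\nu(A\mid E_j).$$
Hence $\nu(A\mid E_{j+1})-\nu(A\mid E_j)\le\delta/\nu(E_{j+1})$. Add at most $N$ of these inequalities, starting from the least value of $h(x)$ on $\Psi^+$. As $\nu(E_j)$ is nonincreasing in $j$, we get $\nu(A\mid E_j)-\nu(A)\le N\delta/\nu(E_j)$. Equivalently,
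$$\Cov(\mathbf 1_A,\mathbf 1_{E_j})\le N\delta.$$
Up to an additive constant, $h(x)$ is a sum of at most $N$ indicators $\mathbf 1_{E_j}$. Summing over these and over the $N$ faces gives $\Cov(\mathbf 1_A,V)\le N^3\delta$.

The volumes of two distinct comparable states differ by at least one, so $V-\mathbf 1_A$ is increasing. The FKG inequality on $\Psi^+$ yields
$$\nu(A)\nu(A^c)=\Cov(\mathbf 1_A,\mathbf 1_A)\le\Cov(\mathbf 1_A,V)\le N^3\delta.$$
So $\min(\nu(A),\nu(A^c))\le2N^3\delta$. Finally, the FKG inequality on $\Psi$ gives $\pi(A)\le\nu(A)$ and $\pi(A^c)\le\pi(A^c\mid\Psi^-)=\nu(A^c)+\delta$. Therefore $\min(\pi(A),\pi(A^c))\le3N^3\delta$, and we multiply by $|\Psi|$.
\end{proof}

For a monotone chain it is enough to control increasing sets. This rests on the existence of an increasing eigenfunction \cite{na}, and we include the argument.

\begin{Lemma}\label{monotone}
If $|\partial A|\ge\varphi\min(|A|,|A^c|)$ for all increasing $A\subseteq\Psi$, then $\lambda(T)\ge\varphi/N^2$.
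\end{Lemma}
\begin{proof}
Write $\lambda=\lambda(T)$. The matrix $Q=I-L/(2N)$ describes choosing a random face inside $B$ and resampling its height uniformly, given the other heights. The permitted values form an interval of one or two integers, whose ends increase with the other heights. So $Q$ preserves increasing functions, and so does $e^{-tL}=e^{-2Nt}e^{2NtQ}$ for $t\ge0$.

Let $g_0$ be an eigenfunction for $\lambda$. For all large $M$, the function $f=g_0+MV$ is increasing and has a nonzero projection $g$ on the $\lambda$-eigenspace. With bars denoting means under $\pi$, we have $g=\lim_{t\to\infty}e^{\lambda t}e^{-tL}(f-\bar f)$. So $g$ is an increasing eigenfunction, with mean zero.

Let $m$ be a median of $g$. Along an edge of the flip graph, $V$ changes by one and $g$ changes weakly in the same direction. Summing over the edges $\sigma\sigma'$,
$$\sum_{\sigma\sigma'}|g(\sigma)-g(\sigma')|=\langle Lg,V\rangle=\lambda\langle g-m,V-\bar V\rangle\le\lambda N^2\sum_\sigma|g(\sigma)-m|.$$
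On the other hand, the sets $A_z=\{g>z\}$ are increasing, so the left side equals
$$\int_{\mathbb R}|\partial A_z|\,dz\ge\varphi\int_{\mathbb R}\min(|A_z|,|A_z^c|)\,dz=\varphi\sum_\sigma|g(\sigma)-m|.$$
The last sum is positive, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{congestion}, \ref{plus} and \ref{shift} show that every increasing set $A$ satisfies
$$\min(|A|,|A^c|)\le3N^3(8n)^{50|B|+c_0\Delta\log N}\,|\partial A|.$$
By Lemma~\ref{monotone},
$$\lambda(T)^{-1}\le3N^5(8n)^{50|B|+c_0\Delta\log N}.$$
Since $N\le2n$ and $|B|\le3\Delta_E$, this is \eqref{goal} for triangulations without separating triangles. The product decomposition of Section~\ref{background} extends \eqref{goal} to all triangulations, and \eqref{gap} gives the bound on $\tau(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tight}]
Here $\Delta$ again bounds all degrees. The upper bound is immediate from Theorem~\ref{main}. The lower bound only pads the example of Felsner and Heldt \cite[Theorem 7]{fh}. They construct a triangulation $T_k$ with $3k+4$ vertices, maximum degree $2k+3$, and $\tau(1/4)>(2+\sqrt3)^{k-2}$. By \eqref{gap}, $\lambda(T_k)\le2^{-\Omega(k)}$ for large $k$.

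Take $k=\lfloor\Delta/4\rfloor$, and list the three vertices of a bounded face of $T_k$. Repeatedly insert a vertex into the face spanned by the last three vertices listed, join it to them, and append it to the list. Stop when there are $n$ internal vertices. All degrees are then at most $2k+6\le\Delta$. An inserted vertex has its three edges forced outwards, so the flip graph is unchanged. The lower bound in \eqref{gap} gives $\tau(1/4)\ge2^{\Omega(\Delta)}$.
\end{proof}

\section{Concluding Remarks}
Whether $\mfix$ mixes in polynomial time for every fixed maximum degree remains open. Our only superpolynomial loss occurs in Lemma~\ref{congestion}, where each of the $O(\log n)$ levels of the recursion adds $O(\Delta)$ bends and each bend costs $O(\log n)$ bits to record. An order of the faces whose bends could be recorded with a constant number of bits on average would give a polynomial bound. We also do not know whether $\Delta_E$ can be removed from Theorem~\ref{main}. It enters because we wait for the whole of $B$ to be directed.

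\begin{thebibliography}{99}
\bibitem{bkmp} N. Berger, C. Kenyon, E. Mossel and Y. Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem{br} E. Brehm. \emph{3-Orientations and Schnyder 3-Tree-Decompositions}. Diploma thesis, Freie Universit\"at Berlin, 2000.
\bibitem{cr} P. Creed. Sampling Eulerian orientations of triangular lattice graphs. \emph{J. Discrete Algorithms} 7, 2009.
\bibitem{fe} S. Felsner. Lattice structures from planar graphs. \emph{Electron. J. Combin.} 11, R15, 2004.
\bibitem{book} S. Felsner. \emph{Geometric Graphs and Arrangements}. Vieweg, 2004.
\bibitem{fh} S. Felsner and D. Heldt. Mixing times of Markov chains on degree constrained orientations of planar graphs. \emph{Discrete Math. Theor. Comput. Sci.} 18(3), \#20, 2016. arXiv:1602.02941.
\bibitem{fz} S. Felsner and F. Zickfeld. On the number of planar orientations with prescribed degrees. \emph{Electron. J. Combin.} 15, R77, 2008.
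\bibitem{fkg} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 1971.
\bibitem{fm} H. de Fraysseix and P. Ossona de Mendez. On topological aspects of orientations. \emph{Discrete Math.} 229, 2001.
\bibitem{js} M. Jerrum and A. Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.
\bibitem{jsv} M. Jerrum, A. Sinclair and E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51, 2004.
\bibitem{lp} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.
\bibitem{lt} R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.
\bibitem{lrs} M. Luby, D. Randall and A. Sinclair. Markov chain algorithms for planar lattice structures. \emph{SIAM J. Comput.} 31, 2001.
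\bibitem{mrst} S. Miracle, D. Randall, A. P. Streib and P. Tetali. Algorithms for sampling 3-orientations of planar triangulations. arXiv:1202.4945, 2012. Journal version: Sampling and counting 3-orientations of planar triangulations. \emph{SIAM J. Discrete Math.} 30, 2016.
\bibitem{na} \c{S}. Nacu. Glauber dynamics on the cycle is monotone. \emph{Probab. Theory Related Fields} 127, 2003.
\bibitem{sch} W. Schnyder. Embedding planar graphs on the grid. \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, 1990.
\end{thebibliography}

\end{document}
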